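# Landweber-Kaczmarz for source identification in semilinear parabolic equations: sharp growth range, discrete and moving observations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of a space-dependent source in $\dot u=\Delta u-\Phi(u)+\theta$ from $L^2$ data by the loping Landweber-Kaczmarz iteration, and prove convergence without assuming a tangential cone condition. In the Reduced version, $\Phi$ may grow arbitrarily in dimension $d\le3$, and with any power $\gamma$ such that $(d-4)\gamma\le d$ otherwise. The All-at-once version reaches $\gamma=(d+2)/(d-2)$ for $3\le d\le6$. The data may be time segments, snapshots, or partial observations that together cover the domain. The exponent $d/(d-4)$ and the covering requirement are sharp for the cone condition. For $d\le 3$, the Reduced version converges from an arbitrary starting point if the first time segment is short enough.

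## 1. Introduction

We seek the source $\theta\in L^2(\Omega)$ in

$$\dot u=\Delta u-\Phi(u)+\theta\quad\text{in }Q=(0,T)\times\Omega,\qquad u|_{\partial\Omega}=0,\qquad u(0)=u_0, \tag{1}$$

from linear observations $y_j=\mathcal C_ju$, $j=0,\dots,n-1$. Here $\Omega\subset\mathbb R^d$ is a bounded Lipschitz domain. Relevant nonlinearities include:

- $\Phi(u)=u^3-u$, as in the Ginzburg-Landau and Allen-Cahn equations;
- $\Phi(u)=u^5-u^3$, as in cubic-quintic models;
- $\Phi(u)=e^u$, describing exponential absorption.

The Landweber-Kaczmarz method treats a system $F_j(x)=y_j$ by cyclic gradient steps. Its analysis rests on the tangential cone condition of Hanke, Neubauer and Scherzer [5],

$$\|F(\tilde x)-F(x)-F'(x)(\tilde x-x)\|\le\eta\,\|F(\tilde x)-F(x)\|. \tag{2}$$

Haltmeier, Leitão and Scherzer [4] proved local convergence of the loping iteration when *each* $F_j$ satisfies (2) with $\eta<1/2$. A projective variant admits $\eta<1$, again for each equation [10].

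Building on Kaltenbacher [7], Nguyen [11] applied the method to time-dependent problems in an All-at-once and a Reduced version. The convergence results of [11] assume (2) and a good starting point. For (1) with $L^2$ data, the condition is verified there for observation on all of $Q$ and, if $d\ge3$, for powers $\gamma\le d/(d-2)$. In three dimensions this stops at the cubic case.

Kaltenbacher, Nguyen and Scherzer [8] verify (2) for further parabolic problems. They reach higher powers in the All-at-once version by using smoother state and test spaces, and they also need full observation. The later work [12] treats an unknown reaction law. We know of no convergence result for this iteration applied to (1) with time-discrete or spatially partial data.

Keeping the iteration and the function spaces of [11], we prove the following.

- A cone condition for the *whole* system suffices, even if it fails for every single equation (Theorem 6.2).
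- Both versions converge locally for (1) with time segments, moving partial observations, or suitable snapshots (Theorem 6.4). For $d=3$, the bound $\gamma\le3$ becomes $\gamma\le5$ in the All-at-once version and disappears in the Reduced version.
- In the Reduced version, (2) fails in every ball if $(d-4)\gamma>d$. For cubic $\Phi$ it also fails as soon as an open set is never observed (Section 5).
- For $d\le3$, a short first segment or an early first snapshot removes the need for a good starting point in the Reduced version (Theorem 6.5).

Section 2 sets up the model. Sections 3 and 4 establish the cone estimates in the two settings, and Section 5 discusses their sharpness. Section 6 contains the algorithm and its convergence. An example and an outlook follow in Sections 7 and 8. Two technical proofs are given in the Appendix.

## 2. Mathematical model

Let $H=L^2(\Omega)$, with norm $\|\cdot\|$, and $V=H_0^1(\Omega)$, with norm $\|\nabla\cdot\|$. Let $A=-\Delta$ on $D(A)=\{v\in V:\Delta v\in H\}$. We put

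$$\|h\|_-=\|A^{-1}h\|,\qquad\text{so that}\qquad\|h\|_{V^*}^2\le\|h\|\,\|h\|_-.$$

Hilbert space adjoints carry the superscript $\star$, $B_\rho(x)$ is a closed ball, and $C$ is a generic constant. The following is assumed throughout, except in Section 5.1.

**Assumption 2.1.** We have $u_0\in D(A)\cap L^\infty(\Omega)$, $\Phi\in C^1(\mathbb R)$, and $\Phi'\ge-\kappa$ for some $\kappa\ge0$. If $d\ge4$, we also require

$$|\Phi'(s)|\le C(1+|s|^{\gamma-1})\quad\text{for some }\gamma\ge1\text{ with }(d-4)\gamma\le d.$$

Let $\Omega_j=U_j\cap\Omega\neq\emptyset$ with $U_j\subset\mathbb R^d$ open. Each observation is of one of two types:

- a *window*, $\mathcal C_ju=u|_{I_j\times\Omega_j}\in L^2(I_j\times\Omega_j)$, with a nonempty open interval $I_j\subset(0,T)$;
- a *snapshot*, $\mathcal C_ju=u(t_j)|_{\Omega_j}\in L^2(\Omega_j)$, with $t_j\in(0,T]$.

An observation is *full* if $\Omega_j=\Omega$. We write $\mathcal C=(\mathcal C_j)_j$.

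For a function $v$ on $Q$, put $v^\sharp(x)=\operatorname{ess\,sup}_t|v(t,x)|$, and let $E^p$ be the space with norm $\|v^\sharp\|_{L^p(\Omega)}$. Every $v\in C([0,T];H)$ satisfies

$$\|\mathcal Cv\|\le C\|v\|_{C([0,T];H)}\le C\|v\|_{E^2}.$$

We fix the exponents

$$(q,r)=\begin{cases}(\infty,\infty),&d\le3,\\ (3,\,3\gamma),&d=4,\\ \big(\tfrac d2,\,\tfrac{2d}{d-4}\big),&d\ge5.\end{cases}$$

For $d\ge4$ they satisfy $r\ge\max\{q(\gamma-1),2\gamma\}$.

The kernel of $e^{-tA}$ is positive and bounded by the Gaussian kernel [3]. The Hardy-Littlewood-Sobolev inequality, duality and the maximal theorem therefore give

$$\|A^{-1}f\|_{L^r}+\|e^{-\cdot A}f\|_{E^2}\le C\|f\|,\qquad\|bA^{-1}f\|+\|A^{-1}(bf)\|\le C\|b\|_{L^q}\|f\|. \tag{3}$$

For $d\le3$, moreover, $D(A^{7/8})\hookrightarrow L^\infty$ and $A^{-1}:L^1\to H$ is bounded.

We call a potential $c$ *admissible* if $c\in E^q$ and $c\ge-\kappa$. Then $G_cf$ denotes the weak solution of

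$$\dot v+Av+cv=f,\qquad v(0)=0.$$

For time-independent $h\in H$ we write $W_ch=G_ch$. In particular, $(W_0h)(t)=(I-e^{-tA})A^{-1}h$.

**Proposition 2.2.** *For admissible $a,c$ and $h\in H$,*

$$\|W_ch\|_{E^2}\le C(1+\|c\|_{E^q})\|h\|_-,\qquad\|(W_c-W_a)h\|_{E^2}\le C\|c-a\|_{E^q}\|W_ah\|_{E^2}. \tag{4}$$

*If $d\le3$, then also*

$$\|W_ch\|_{L^\infty(Q)}\le C(1+\|c\|_{L^\infty})\|A^{-1}h\|_{L^\infty}. \tag{5}$$

*For each $\theta\in H$, problem (1) has a unique weak solution $S(\theta)$ in $E^r$. It belongs to $H^1(0,T;V)$, and*

$$S(\tilde\theta)-S(\theta)=W_{c(\theta,\tilde\theta)}(\tilde\theta-\theta),\qquad c(\theta,\tilde\theta)=\int_0^1\Phi'\big((1-s)S(\theta)+sS(\tilde\theta)\big)\,ds. \tag{6}$$

*The map $c:H\times H\to E^q$ is continuous, and bounded on bounded sets. The map $S:H\to C([0,T];H)$ is continuously differentiable, with $S'(\theta)=W_{c(\theta,\theta)}$.*

The proof is in Appendix A.1.

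Let $\theta^\dagger$ be the exact source, $u^\dagger=S(\theta^\dagger)$, $y=\mathcal Cu^\dagger$ and $a^\dagger=\Phi'(u^\dagger)$. The observations enter the local theory through the inequality

$$\|h\|_-\le C\,\|\mathcal CW_{a^\dagger}h\|\qquad\text{for all }h\in H. \tag{O}$$

**Proposition 2.3.** *For every $\theta^\dagger\in H$, (O) holds in each of the following cases.*

*(a) The sets $U_j$ that belong to windows cover $\overline\Omega$.*

*(b) We have $d\le3$, and there are times $0\le t<t'$ with a full snapshot at $t'$ and, if $t>0$, at $t$, such that*

$$(t'-t)\,\|a^\dagger-b\|_{L^\infty((t,t')\times\Omega)}<\pi\quad\text{for some }b\in L^\infty(\Omega).$$

*(c) We have $d\le3$, $\Phi$ is real analytic, and one full snapshot is taken outside a finite subset of $(0,T]$ that depends on $\theta^\dagger$.*

*Proof.* In case (a), choose $\chi_j\in C_c^\infty(U_j)$ with $\sum\chi_j=1$ on $\overline\Omega$, and $\psi_j\in C_c^\infty(I_j)$ with $\int\psi_j=1$. Put $g=A^{-1}h$, $\phi=A^{-1}g$ and $w=W_{a^\dagger}h$. Testing the equation for $w$ with $\psi_j\chi_j\phi$ gives

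$$\|g\|^2=\sum_j(h,\chi_j\phi)=\sum_j\int_{I_j\times\Omega_j}w\,\big(-\psi_j'\chi_j\phi+\psi_jA(\chi_j\phi)+\psi_ja^\dagger\chi_j\phi\big).$$

We have $A(\chi_j\phi)=\chi_jg-2\nabla\chi_j\cdot\nabla\phi-\phi\Delta\chi_j$. By this and (3), each bracket has $L^2$ norm at most $C\|g\|$, which proves (O).

Cases (b) and (c) are proved in Appendix A.2. ∎

## 3. All-at-once setting

As in [11], the unknown is $x=(u,\theta)\in H^1(0,T;V)\times H$. Given $0=\tau_0<\dots<\tau_n=T$, we set

$$\mathbb F_j(u,\theta)=\big((\dot u+Au+\Phi(u)-\theta)|_{(\tau_j,\tau_{j+1})},\ \mathcal C_ju\big).$$

The first component lies in $L^2(\tau_j,\tau_{j+1};V^*)$, and $\mathbb F_0$ has the further component $u(0)-u_0\in V$. Let $\mathbb F=(\mathbb F_j)_j$ and $x^\dagger=(u^\dagger,\theta^\dagger)$.

For a map $F$ with residual $R(x)=\|F(x)-F(x^\dagger)\|$, we use two conditions, required for all $x,\tilde x$ in a ball about $x^\dagger$:

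$$\|F(x)-F(x^\dagger)-F'(x)(x-x^\dagger)\|\le\eta R(x), \tag{C1}$$

$$\|F'(x)(\tilde x-x^\dagger)\|\le C\big(R(x)+R(\tilde x)\big). \tag{C2}$$

Both follow from (2). For (C2), split $\tilde x-x^\dagger=(\tilde x-x)+(x-x^\dagger)$.

**Proposition 3.1.** *Assume (O) and*

$$\Phi\in C^2(\mathbb R),\qquad|\Phi''(s)|\le C(1+|s|^{\gamma-2}),\qquad\gamma\ge2,\quad(d-2)\gamma\le d+2. \tag{7}$$

*Then $\mathbb F$ is continuously differentiable. For every $\eta>0$ there is a ball about $x^\dagger$ that contains no other solution and on which $\mathbb F$ satisfies (C1) and (C2).*

*Proof.* Condition (7) forces $d\le6$, and we may use the same $\gamma$ in Assumption 2.1. We abbreviate $L^p(0,T;V)$ by $L^pV$.

Hölder's inequality and the embeddings $V\hookrightarrow L^{\gamma+1}$, $H^1(0,T;V)\hookrightarrow L^\infty V$ show that $\mathbb F$ is continuously differentiable. On bounded sets they give

$$\|(\mathbb F'(u_1,\theta_1)-\mathbb F'(u_2,\theta_2))(w,h)\|\le C\|u_1-u_2\|_{L^4V}\|w\|_{L^4V}. \tag{8}$$

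For $e=(w,h)$ put $|e|=\|\mathbb F'(x^\dagger)e\|$. We claim that

$$\|h\|_-\le C|e|,\qquad\|w\|_{L^4V}^2\le C\|e\|\,|e|. \tag{9}$$

Split $w=w_1+w_2$ with $w_1=W_{a^\dagger}h$. The source and the initial value of the linear equation for $w_2$ are components of $\mathbb F'(x^\dagger)e$. The energy estimate thus yields

$$\|w_2\|_{L^2V}+\|w_2\|_{C([0,T];H)}\le C|e|.$$

Hence $\|\mathcal Cw_1\|\le C|e|$, and (O) gives the first part of (9).

For $d\le3$ the potential $a^\dagger$ is bounded. For $4\le d\le6$ we have $d(\gamma-1)\le r$, so $a^\dagger\in E^d$. In both cases

$$\|a^\dagger w_1\|_{L^2(Q)}\le C\|w_1\|_{L^2V}\le C\|h\|_{V^*}.$$

Since $w_1=W_0h-G_0(a^\dagger w_1)$ and $G_0:L^2(Q)\to L^\infty V$ is bounded, it follows that $\|w_1\|_{L^\infty V}\le C\|h\|_{V^*}$. In particular $\|w_2\|_{L^\infty V}\le C\|e\|$. Therefore

$$\|w\|_{L^4V}^2\le C\|h\|\|h\|_-+2\|w_2\|_{L^\infty V}\|w_2\|_{L^2V}\le C\|e\|\,|e|,$$

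and (9) is proved.

For $\|e\|,\|\tilde e\|\le\rho\le1$, (8) and (9) give

$$\|(\mathbb F'(x^\dagger+e)-\mathbb F'(x^\dagger))\tilde e\|\le C\rho\,|e|^{1/2}|\tilde e|^{1/2}. \tag{10}$$

Integrating along the segment from $x^\dagger$ to $x=x^\dagger+e$, we see that $\big|R(x)-|e|\big|$ and the left-hand side of (C1) are at most $C\rho|e|$. For small $\rho$ this proves (C1) and $|e|\le2R(x)$. Then (10) gives (C2), and (9) gives uniqueness. ∎

**Remark 3.2.** The upper bound in (7) cannot be raised in these spaces. For $(d-2)\gamma>d+2$, the function $|u|^{\gamma-1}u$ no longer maps $V$ into $V^*$.

## 4. Reduced setting

We now eliminate the state and set $F_j=\mathcal C_j\circ S$ and $F=(F_j)_j$ on $H$.

**Proposition 4.1.** *Assume (O). For every $\eta>0$ there is a ball about $\theta^\dagger$ on which $F$ satisfies (2) and*

$$\|\tilde\theta-\theta\|_-\le C\|F(\tilde\theta)-F(\theta)\|. \tag{11}$$

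*Proof.* Let $\zeta(\rho)$ be the supremum of $\|c(\theta,\tilde\theta)-a^\dagger\|_{E^q}$ over $\theta,\tilde\theta\in B_\rho(\theta^\dagger)$. By Proposition 2.2, $\zeta(\rho)\to0$ as $\rho\to0$.

Put $h=\tilde\theta-\theta$. By (4) and (6), both $F(\tilde\theta)-F(\theta)$ and $F'(\theta)h$ differ from $\mathcal CW_{a^\dagger}h$ by at most $C\zeta(\rho)\|h\|_-$. For small $\rho$, (O) gives first (11), and then (2) with constant $C\zeta(\rho)$. ∎

## 5. Discussion

### 5.1. On the growth exponent

For bounded sources the state is bounded. Hence $F$ and its derivative in bounded directions are defined without any growth condition.

**Proposition 5.1.** *Let $\Phi(u)=|u|^{\gamma-1}u$ with $(d-4)\gamma>d$, and let the observations be arbitrary. For every $\eta>0$, every ball in $H$ contains bounded sources that violate (2).*

*Proof.* Take a bounded $\theta$ in the interior of the ball, and put $u=S(\theta)$, $a=\Phi'(u)$. Fix $x_0\in\Omega_0$ and let

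$$h=\beta\varepsilon^{-d/2}\mathbf 1_{\{|x-x_0|<\varepsilon\}}.$$

The norm of $h$ does not depend on small $\varepsilon$. We fix $\beta>0$ so that $\theta+h$ stays in the ball.

Define $N$ by $2^{1-\gamma}N^\gamma=\beta\varepsilon^{-d/2}$. The function

$$\bar w=N\min\{1,(\varepsilon/|x-x_0|)^{d-2}\}$$

is superharmonic and satisfies $\Phi(u+\bar w)-\Phi(u)\ge2^{1-\gamma}\bar w^\gamma\ge h$. By comparison, $0\le S(\theta+h)-u\le\bar w$. Since $d\ge5$,

$$\|F(\theta+h)-F(\theta)\|\le CN\varepsilon^{d/2}\le C\varepsilon^{\frac d2(1-1/\gamma)}=o(\varepsilon^2).$$

Now let $Z$ solve $\dot Z-\Delta Z=1$ in the unit ball with zero initial and boundary values. It increases in time. On $|x-x_0|<\varepsilon$, comparison gives

$$W_ah\ge e^{-T\|a\|_{L^\infty}}W_0h\ge e^{-T\|a\|_{L^\infty}}\beta\varepsilon^{2-d/2}Z\big(t/\varepsilon^2,(x-x_0)/\varepsilon\big).$$

Thus $\|F'(\theta)h\|\ge\varepsilon^2/C$ for small $\varepsilon$. This contradicts (2), which implies $\|F'(\theta)h\|\le(1+\eta)\|F(\theta+h)-F(\theta)\|$. ∎

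### 5.2. On unobserved regions

**Proposition 5.2.** *Let $d\le3$, $\Phi(u)=u^3$ and $u_0=0$. Suppose that an open ball $D\subset\Omega$ meets none of the $\Omega_j$. Then there is no ball in $H$ on which $F$ satisfies (2) with $\eta<1$.*

*Proof.* Suppose there is one, and take $\theta\in C_c^\infty(\Omega)$ in its interior. Put $u=S(\theta)$, $a=3u^2$ and $K=F'(\theta)$. For small $\|h\|$, (2) gives

$$\|F(\theta+h)-F(\theta-h)\|\le\tfrac2{1-\eta}\|Kh\|. \tag{12}$$

*The linear response.* We have $K^\star z=\int_0^Tp\,dt$, where the adjoint state $p$ satisfies $\|p\|_{L^2(Q)}\le C\|z\|$. In $(0,T)\times D$ it solves $-\dot p-\Delta p+ap=0$ with zero final value. All spatial derivatives of $a$ are bounded on compact subsets of $[0,T]\times\Omega$. Interior parabolic estimates therefore give

$$\|K^\star z\|_{C^6(D')}\le C\|z\|\qquad\text{for }D'\Subset D.$$

Let $P=K^\star\mathbf 1$. Since $W_a\mathbf 1_D>0$ for $t>0$, we have $\int_DP>0$. Fix $x_0\in D$ with $P(x_0)>0$.

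There is $\phi\in C_c^\infty(\mathbb R^d)$ such that $\psi=\Delta^2\phi$ satisfies $\int\psi^3\ne0$. Otherwise, differentiating $\int(\Delta^2\phi)^3$ in a direction $\chi$ with $\Delta^2\chi=1$ on $\operatorname{supp}\phi$ would give $\int(\Delta^2\phi)^2=0$ for every $\phi$. Set

$$g=\beta\varepsilon^{2-d/2}\psi\big(\tfrac{\cdot-x_0}{\varepsilon}\big),\qquad h=Ag=-\beta\varepsilon^{6-d/2}\Delta^3\big[\phi\big(\tfrac{\cdot-x_0}\varepsilon\big)\big].$$

Again $\|h\|$ does not depend on small $\varepsilon$, and we fix $\beta>0$ so that (12) applies. Six integrations by parts in $(h,K^\star z)$ yield

$$\|Kh\|\le C\varepsilon^{6+d/2}. \tag{13}$$

*The nonlinear response.* Let $v=W_ah$ and $w_\pm=S(\theta\pm h)-u$. By (4)–(6), these functions are $O(\varepsilon^2)$ in $E^2$ and $O(\varepsilon^{2-d/2})$ in $L^\infty(Q)$. They satisfy

$$w_\pm=\pm v-G_a(3uw_\pm^2+w_\pm^3).$$

The comparison estimate (22) of the Appendix and the boundedness of $A^{-1}:L^1\to H$ give $\|w_\pm\mp v\|_{E^2}\le C\varepsilon^4$. Hence $\|w_+^2-w_-^2\|_{L^1(Q)}\le C\varepsilon^6$.

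By (4), the linear map

$$g\mapsto v-g=-e^{-\cdot A}g-G_0(av)$$

is bounded from $H$ to $L^2(0,T;V)\cap H^1(0,T;V^*)$, and thus compact into $L^2(Q)$. Since $\varepsilon^{-2}g\rightharpoonup0$, we obtain $\|w_\pm\mp g\|_{L^2(Q)}=o(\varepsilon^2)$. With the $L^\infty$ and $E^2$ bounds, this gives $\|w_\pm^3\mp g^3\|_{L^1(Q)}=o(\varepsilon^{6-d/2})$. Consequently

$$w_+-w_-=2v-2W_a(g^3)-G_af,\qquad\|f\|_{L^1(Q)}=o(\varepsilon^{6-d/2}).$$

As $a\ge0$, we have $\|(G_af)(t)\|_{L^1}\le\|f\|_{L^1(Q)}$. Pairing the observations with $\mathbf 1$ and using (13), we arrive at

$$\big(F(\theta+h)-F(\theta-h),\mathbf 1\big)=-2\beta^3\varepsilon^{6-d/2}\Big(P(x_0)\int\psi^3+o(1)\Big).$$

This contradicts (12) and (13). ∎

## 6. The algorithm and its convergence

### 6.1. Loping Landweber-Kaczmarz

Let $F=(F_j)_j$ be any continuously differentiable system between Hilbert spaces, with $F(x^\dagger)=y$ and $\|F_j'\|\le L$ on $B=B_\rho(x^\dagger)$. The noise bounds are assumed comparable:

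$$\|y_j^\delta-y_j\|\le\delta_j,\qquad\sigma\delta\le\delta_j\le\delta,$$

with a fixed $\sigma\in(0,1]$. This can always be arranged by enlarging the smaller bounds.

Fix $\tau>2$, put $\nu=1-2/\tau$, and prescribe step sizes $\mu_k\in[\underline\mu,\overline\mu]\subset(0,\infty)$. With $j=k\bmod n$, the iteration of [4, 11] is

$$z_k=F_j(x_k)-y_j^\delta,\qquad x_{k+1}=x_k-\omega_k\mu_kF_j'(x_k)^\star z_k. \tag{14}$$

Here $\omega_k=1$ if $\|z_k\|\ge\tau\delta_j$, in which case the step is *active*, and $\omega_k=0$ otherwise. The iteration stops after $n$ consecutive inactive steps. The sequence (14) is constant from then on.

We say that the iteration *regularizes with limit $x^*$* if:

- for exact data, $x_k$ converges in norm to the solution $x^*$;
- for small $\delta>0$, it stops after $O(\delta^{-2})$ steps;
- the final iterates converge to $x^*$ as $\delta\to0$.

### 6.2. Convergence analysis

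We first record three estimates, valid while the iterates lie in $B$. An active step satisfies

$$\tfrac12\|z_k\|\le\|F_j(x_k)-y_j\|\le\tfrac32\|z_k\|. \tag{15}$$

For a solution $x^*$, put $D_k=F_j(x_k)-y_j-F_j'(x_k)(x_k-x^*)$. Expanding the square and using $\delta_j\le\|z_k\|/\tau$, we find for an active step

$$\|x_{k+1}-x^*\|^2-\|x_k-x^*\|^2\le-\mu_k\|z_k\|\Big[\big(1+\nu-\mu_k\|F_j'(x_k)\|^2\big)\|z_k\|-2\|D_k\|\Big]. \tag{16}$$

For the $m$-th cycle let

$$\alpha_m^2=\sum_{k=mn}^{mn+n-1}\omega_k\|z_k\|^2.$$

Two iterates of this cycle differ by at most $\sqrt n\,\overline\mu L\alpha_m$. Comparing each $F_i(x_k)$ with $F_i(x_{mn+i})$ gives, for every $k$ in the cycle,

$$R(x_k)\le(1+n\overline\mu L^2)\alpha_m+\sqrt n(\tau+1)\delta. \tag{17}$$

The next proposition applies the argument of [5] to whole cycles.

**Proposition 6.1.** *Assume (C2) on $B$. Suppose that, for all small $\delta\ge0$, the iterates stay in $B$ and*

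$$\|x_{(m+1)n}-x^*\|^2\le\|x_{mn}-x^*\|^2-c_0\alpha_m^2 \tag{18}$$

*for every $m$ and every solution $x^*\in B$, with $c_0>0$ independent of $\delta$. Then the iteration regularizes, with a limit in $B$.*

*Proof.* Let $\delta=0$ and $e_m=x_{mn}-x^\dagger$. By (18), $\|e_m\|$ converges and $\sum\alpha_m^2<\infty$. Given $m<m'$, choose $l\in[m,m']$ minimizing $\alpha_l$. For $i\in\{m,m'\}$, (14), (C2) and (17) give

$$|(e_i-e_l,e_l)|\le C\sum_{s=m}^{m'}\alpha_s(\alpha_s+\alpha_l)\le2C\sum_{s\ge m}\alpha_s^2.$$

Since $\|e_i-e_l\|^2=\|e_i\|^2-\|e_l\|^2-2(e_i-e_l,e_l)$, the sequence $(e_m)$ is Cauchy. As $\alpha_m\to0$, the whole sequence $(x_k)$ converges. Its limit $x^*$ is a solution by (17).

For $\delta>0$, a cycle with an active step has $\alpha_m\ge\sigma\tau\delta$. By (18) there are $O(\delta^{-2})$ such cycles.

Replacing $\omega_k$ by $1$ changes a step by $O(\delta)$. By induction, therefore, $x_k^\delta\to x_k$ for each fixed $k$ as $\delta\to0$. By (18), the error of the final iterate is at most $\|x_{mn}^\delta-x^*\|$ for every $m$. Let $\delta\to0$ and then $m\to\infty$. ∎

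**Theorem 6.2.** *Let $\overline\mu L^2\le1$. Suppose that the whole system $F$ satisfies (C2) on $B$, and (C1) relative to every solution in $B$, with*

$$\eta\le\frac{\nu\,\underline\mu}{4\,\overline\mu\,\Gamma},\qquad\Gamma=\sqrt n\,\big(1+n\overline\mu L^2+2/\sigma\big).$$

*Then the iteration regularizes from every $x_0$ with $\|x_0-x^\dagger\|\le3^{-n}\rho$.*

*Proof.* By (15), one step at most triples the distance to $x^\dagger$. A cycle that starts within distance $3^{-n}\rho$ therefore stays in $B$.

Active steps have $(\tau+1)\delta\le2\|z_k\|/\sigma$. Hence (17) gives $\sum_k\omega_k\|z_k\|R(x_k)\le\Gamma\alpha_m^2$, where the sum runs over the cycle. Since $\|D_k\|\le\eta R(x_k)$, the sum of (16) over the cycle is at most

$$-\nu\underline\mu\,\alpha_m^2+2\overline\mu\eta\Gamma\alpha_m^2\le-\tfrac12\nu\underline\mu\,\alpha_m^2.$$

This is (18). In particular, the next cycle also starts within distance $3^{-n}\rho$. By induction, Proposition 6.1 applies. ∎

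**Remark 6.3.** For a constant step size at most $1/(nL^2)$, the theorem admits $\eta$ of order $n^{-1/2}$. This order is optimal.

Choose a smooth $f$ with bounded $f''$ and

$$0\le f'\le3,\qquad f(0)=0,\qquad f(1)=2,\qquad f'(1)=0.$$

On $\ell^2$ put $F_0(\xi)=(4^{-i}f(2^i\xi_i))_i$ and $F_j(\xi)=(2^{-i}\xi_i)_i$ for $1\le j<n$. The system has a Lipschitz derivative and satisfies (2) everywhere with $\eta=3/\sqrt{n-1}$.

Take $y^\delta=y=0$ and $\tau\delta_j=\frac32\,4^{-i}$, and start at $2^{-i}$ times the $i$-th unit vector. Only equation $0$ is active, and its update vanishes. So the iteration never stops, although the starting point is arbitrarily close to the solution. In particular, a cone constant below $1/2$ for the whole system does not suffice when $n\ge38$.

We can now state the local result for (1).

**Theorem 6.4.** *Let Assumption 2.1 hold and let $\theta^\dagger\in H$. Let the observations be as in one of the cases of Proposition 2.3, or more generally satisfy (O). Let $\tau>2$ and $\overline\mu L^2\le1$, where $L$ bounds the derivatives of the respective operators near the solution. Then, from every sufficiently close starting point:*

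1. *the Reduced iteration regularizes with limit $\theta^\dagger$;*
2. *if (7) holds, the All-at-once iteration regularizes with limit $(u^\dagger,\theta^\dagger)$.*

*Proof.* Propositions 4.1 and 3.1 provide, on small balls, uniqueness, (C2), and (C1) with arbitrarily small $\eta$. Apply Theorem 6.2. ∎

### 6.3. Arbitrary starting points

The energy estimate

$$\|(G_cf)(t)\|\le e^{\kappa t}\int_0^t\|f(s)\|\,ds \tag{19}$$

shows that $L=\max\{1,\sqrt T\}\,Te^{\kappa T}$ bounds every $\|F_j'\|$ on all of $H$. We use this $L$ and fix $\underline\mu\in(0,L^{-2}]$.

**Theorem 6.5.** *Let $d\le3$. For every $M>0$ and $n\ge1$ there is $\varepsilon_0>0$ such that the following holds for $0<\varepsilon\le\varepsilon_0$. Let $\mathcal C_0$ be either*

- *the full window on $(0,\varepsilon)$, used with step size $\mu=3\varepsilon^{-3}$, or*
- *the full snapshot at time $\varepsilon$, used with step size $\mu=\varepsilon^{-2}$.*

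*Let the other observations be arbitrary, with step sizes in $[\underline\mu,L^{-2}]$. Then the Reduced iteration regularizes with limit $\theta^\dagger$ whenever $\|\theta^\dagger\|\le M$ and $\|\theta_0-\theta^\dagger\|\le M$.*

*Proof.* We work in $B=B_{M+1}(\theta^\dagger)$, where all potentials are bounded in terms of $M$. The constants $C$ below do not depend on $\varepsilon\le\min\{1,T\}$, on $\delta$, on $\theta^\dagger$, or on the observations. Write $e_k=\theta_k-\theta^\dagger$.

By (5) and interpolation,

$$\|S(\theta_k)-u^\dagger\|_{L^\infty}\le C\|e_k\|^{7/8}\|e_k\|_-^{1/8}.$$

Local uniform continuity of $\Phi'$ and (4) then give a nondecreasing function $\zeta$, with $\zeta(0+)=0$, such that

$$\|D_k\|\le\zeta(\|e_k\|_-)\,\|e_k\|_-. \tag{20}$$

*The first operator.* Put $P_c=\sqrt\mu\,\mathcal C_0W_c$. Then $P_0^\star P_0=\varphi(\varepsilon A)$, where, respectively,

$$\varphi(\lambda)=3\int_0^1\Big(\frac{1-e^{-s\lambda}}\lambda\Big)^2ds\qquad\text{or}\qquad\varphi(\lambda)=\Big(\frac{1-e^{-\lambda}}\lambda\Big)^2.$$

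In both cases $\max\{1-\lambda,(1+\lambda)^{-2}\}\le\varphi(\lambda)\le1$. Moreover, $(W_c-W_0)h=-G_c(cW_0h)$, and $\|(W_0h)(t)\|$ increases in $t$. Together with (19), this yields

$$\begin{gathered}\|P_0\|\le1,\qquad\|h\|_-\le C\|P_0h\|,\\ \|(I-P_0^\star P_0)h\|_-\le\varepsilon\|h\|,\qquad\|(P_c-P_0)h\|\le C\varepsilon\|P_0h\|.\end{gathered} \tag{21}$$

For small $\varepsilon$ it follows that $\|\theta-\theta^\dagger\|_-\le C\sqrt\mu\,\|F_0(\theta)-y_0\|$ on $B$. So $\theta^\dagger$ is the only solution in $B$, and (4) gives (C2) with a constant depending on $\varepsilon$. It remains to show that the iterates stay in $B$ and satisfy (18).

*The first step of a cycle.* Assume $\hat\delta:=\sqrt\mu\,\delta\le\varepsilon$. Let the cycle start with $e=e_{mn}$, where $\|e\|\le M$. Put

$$e^+=e_{mn+1},\qquad\beta=\|e^+\|_-,\qquad s=\sqrt\mu\,\|z_{mn}\|,$$

and let $a=c(\theta_{mn},\theta_{mn})$ and $c=c(\theta^\dagger,\theta_{mn})$. Whether or not the step is active,

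$$\|e^+-(I-P_a^\star P_c)e\|\le C\hat\delta.$$

By (21), $\beta\le C\varepsilon$. There are two cases.

- If the step is active, (15) and (21) give $\|P_0e\|\le Cs$, $\beta\le Cs$ and $\sqrt\mu\|D_{mn}\|\le C\varepsilon s$. For small $\varepsilon$, (16) then gives $\|e^+\|^2\le\|e\|^2-\frac\nu2s^2$.
- If it is inactive, then $e^+=e$ and $\|P_ce\|\le(\tau+1)\hat\delta$. Hence $\beta\le C\hat\delta$.

*The remaining steps.* By (15) and (4), each satisfies $\|e_{k+1}-e_k\|\le C\|e_k\|_-$. Inductively, $\|e_k\|_-+\|e_k-e^+\|\le C\beta$ throughout the cycle. For small $\varepsilon$ the iterates therefore stay in $B$.

Let $\tilde\alpha^2$ be the contribution of these steps to $\alpha_m^2$. If none is active, they leave the error unchanged. Otherwise $\tilde\alpha\ge\sigma\tau\delta$. By (16), (20) and Young's inequality, they then change the squared error by at most

$$-\tfrac12\nu\underline\mu\,\tilde\alpha^2+C\zeta(C\beta)^2\beta^2.$$

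If the first step was active, the last term is at most $C\zeta(C\varepsilon)^2s^2$. This is at most $\frac\nu4s^2$ for a suitable $\varepsilon_0$.

If the first step was inactive, the last term is at most $C\mu\,\zeta(C\hat\delta)^2\delta^2$. For fixed $\varepsilon$ and small $\delta$, this is at most $\frac14\nu\underline\mu\,\tilde\alpha^2$.

In all cases (18) holds, and the next cycle starts with error at most $M$. Proposition 6.1 completes the proof. ∎

## 7. An example

Let $\Phi(u)=u^3$, $u_0=0$ and $d\le3$.

*Moving observation.* Cover $\overline\Omega$ by overlapping open slabs $U_j$, each of which misses an open part of $\Omega$. Observe slab $j$ during $(\tau_j,\tau_{j+1})$. By Proposition 5.2, every single $F_j$ violates (2) in every ball, for every $\eta<1$. The results of [4, 10] therefore do not apply. By Proposition 2.3(a) and Theorem 6.4, both versions nevertheless converge locally.

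*Discrete observation.* For bounded $\theta^\dagger$ we have $|u^\dagger(t)|\le t\|\theta^\dagger\|_{L^\infty}$. Proposition 2.3(b), with $t=0$ and constant $b$, applies to a full snapshot at $t'$ whenever

$$\tfrac32\,t'^3\|\theta^\dagger\|_{L^\infty}^2<\pi.$$

On the time line $T=0.1$ used in the experiments of [11], this covers every choice of snapshot times as long as $\|\theta^\dagger\|_{L^\infty}\le45$. For arbitrary $T$ and $\theta^\dagger$, part (c) excludes only finitely many times.

## 8. Conclusion and outlook

For power nonlinearities, the exponents for which convergence with $L^2$ data is obtained compare as follows.

| | $d=3$ | $d=4$ | $d\ge5$ |
|---|---|---|---|
| [11], observation on all of $Q$ | $\gamma\le3$ | $\gamma\le2$ | $\gamma\le\frac d{d-2}$ |
| All-at-once, Theorem 6.4 | $2\le\gamma\le5$ | $2\le\gamma\le3$ | $2\le\gamma\le\frac{d+2}{d-2}$ |
| Reduced, Theorem 6.4 | any growth | any power | $\gamma\le\frac d{d-4}$ |

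Two questions remain open. First, Propositions 5.1 and 5.2 show that the cone condition fails, but not that the iteration diverges. We have not decided convergence for $(d-4)\gamma>d$, or for observations that miss an open set. Second, we do not know whether the exceptional times in Proposition 2.3(c) actually occur.

## Appendix

### A.1. Proof of Proposition 2.2

Let $1/p=1/2+1/(2q)$ and let $p'$ be the conjugate exponent. Then

$$V\hookrightarrow L^{p'},\qquad L^p\hookrightarrow V^*,\qquad L^q\cdot L^{p'}\subset L^p.$$

An admissible potential thus defines a bounded form on $V$, and the standard weak theory [13, Chapter 8] applies.

If $|f(t,x)|\le b(x)$ with $b\in L^p$, then $e^{\kappa t}A^{-1}b$ is a supersolution for the sources $\pm f$. Hence

$$|G_cf|\le e^{\kappa T}A^{-1}b. \tag{22}$$

Taking $b=|h|$ gives $(W_ah)^\sharp\in L^{p'}$ and $\|W_ah\|_{E^r}\le C\|h\|$. Next,

$$(W_c-W_a)h=G_c\big((a-c)W_ah\big).$$

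Applying (22) with $b=(a-c)^\sharp(W_ah)^\sharp$, and then (3), proves the second estimate in (4). Now take $a=0$. Since

$$\|W_0h\|_{E^2}\le C\|h\|_-,\qquad\|W_0h\|_{L^\infty}\le2\|A^{-1}h\|_{L^\infty},$$

we obtain the first estimate in (4), and (5).

To solve (1), let $\Phi_N$ equal $\Phi$ on $[-N,N]$, continued by constants, where $N\ge\|u_0\|_{L^\infty}$. The solution $u_N$ of this Lipschitz problem satisfies

$$u_N-u_0=W_{c_N}\big(\theta-Au_0-\Phi(u_0)\big)$$

with a bounded difference quotient $c_N\ge-\kappa$. By (22), all $u_N$ are dominated by one function in $L^r(\Omega)$. Hence all $\Phi_N(u_N)$ are dominated by one function in $H$. The Aubin-Lions lemma and dominated convergence yield a solution $u\in E^r$.

Subtracting two equations gives (6), uniqueness, and Lipschitz continuity of $S:H\to E^r$.

By (19), $\|u(s)-u_0\|\le Cs$. The energy estimate for $u(\cdot+s)-u$ bounds this difference by $Cs$ in $L^2(0,T-s;V)$. Therefore $u\in H^1(0,T;V)$.

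The map $\Phi':E^r\to E^q$ is bounded on bounded sets, and for $d\le3$ it is clearly continuous. For $d\ge4$, let $v_m\to v$ in $E^r$. Every subsequence has a further subsequence along which $(v_m-v)^\sharp$ tends to zero almost everywhere and has an $L^r$ majorant. Then $(\Phi'(v_m)-\Phi'(v))^\sharp$ tends to zero almost everywhere and has an $L^q$ majorant. So $\Phi'$ is continuous in this case too.

The assertions on $c$ follow. Those on $S'$ then follow from (4) and (6). ∎

### A.2. Proof of Proposition 2.3(b) and (c)

The Fredholm structure of source problems with final data is classical [6, 9]. The use of analytic Fredholm theory follows Choulli and Yamamoto [2], and the time rescaling is the device used by Angenent [1].

By (4), $g\mapsto(W_{a^\dagger}Ag)(t)$ extends to a bounded operator $K(t)$ on $H$. The function $w(t)=K(t)g$ solves

$$w(t)=g-e^{-tA}g-G_0(a^\dagger w)(t). \tag{23}$$

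For $t>0$, $K(t)-I$ maps $H$ boundedly into $V$, so it is compact on $H$. Thus (O) holds as soon as the operators $K(t_j)$ of the full snapshots have no common nonzero null vector.

*(b)* Suppose $w(t)=w(t')=0$. By (23), $g\in V$. Hence $v=w-g$ lies in $H^1(0,T;H)\cap L^2(0,T;D(A))$ and solves $\dot v+Av=-a^\dagger w$.

Test with $\dot v=\dot w$ on $J=(t,t')\times\Omega$. Since $v(t)=v(t')$ and $\int_Jbw\dot w=0$, the Poincaré inequality in time gives

$$\|\dot w\|_{L^2(J)}^2=-\int_J(a^\dagger-b)w\dot w\le\frac{t'-t}\pi\|a^\dagger-b\|_{L^\infty(J)}\|\dot w\|_{L^2(J)}^2.$$

So $w=0$ on $J$. The equation for $v$ now gives $Ag=0$, and thus $g=0$.

*(c)* The state exists for all positive times. For $\lambda>0$ and $s\in[0,1]$, put

$$u^\lambda(s)=u^\dagger(\lambda s),\qquad(G^\lambda f)(s)=\lambda\int_0^se^{-\lambda(s-s')A}f(s')\,ds'.$$

Let $Z_0=C([0,1];H)$ and $Z_1=C([0,1];D(A^{7/8}))$. By the spectral theorem, $G^\lambda:Z_0\to Z_1$ and $e^{-\lambda\cdot A}:H\to Z_0$ extend holomorphically to $\operatorname{Re}\lambda>0$. In $Z_1$ we have

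$$u^\lambda=e^{-\lambda\cdot A}u_0+G^\lambda\big(\theta^\dagger-\Phi(u^\lambda)\big).$$

The maps $\Phi$ and $\Phi'$ are analytic from $Z_1$ to $C([0,1];L^\infty)$. The Volterra operator $I+G^\lambda\Phi'(u^\lambda)$ is invertible on $Z_0$, and hence on $Z_1$. By the analytic implicit function theorem, $u^\lambda$ is real analytic in $\lambda$. So is $K(\lambda)$, in operator norm, because

$$K(\lambda)g=\Big[\big(I+G^\lambda\Phi'(u^\lambda)\big)^{-1}(g-e^{-\lambda\cdot A}g)\Big](1).$$

By the proof of (b), $K(\lambda)$ is invertible for all small $\lambda>0$. The analytic Fredholm theorem states that an analytic family of compact perturbations of the identity, on a connected set, is either nowhere invertible or invertible off a set without accumulation points there. Hence $K(\lambda)$ fails to be invertible for at most finitely many $\lambda\in(0,T]$. ∎
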